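\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ly}{\mathrm{Ly}}
\newcommand{\Mo}{\mathrm{Mo}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cla}{\mathrm{cl}\,\mathfrak{a}^{+}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Equality of Lyapunov and Morse Decompositions\\
and the Spectra of Nearby Flows}
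\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a flow of automorphisms of a continuous principal bundle with
reductive structural group, and an ergodic measure of full support on the
compact base. Alves and San Martin characterized by three conditions the
equality of the Oseledets and finest Morse decompositions of the flag bundles.
We show that one of these conditions and half of another are superfluous. We
also show that equality is equivalent to continuity of the Lyapunov spectrum
under gauge perturbations, and hence is generic. This comes from a complete
description of the nearby spectra. For a nonatomic measure their limits fill an
explicit polytope, and every vector of the closed Weyl chamber at distance less
than $\eps$ from the polytope is exactly the spectrum of a continuous
perturbation of size less than $\eps$. For small $\eps$ the perturbation can be
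chosen to keep the flag type of the Morse decomposition.
\end{abstract}

\noindent\textit{AMS 2020 subject classification:} Primary: 37H15, 37B35,
37D30. Secondary: 22E46.

\noindent\textit{Key words and phrases:} Lyapunov exponents, Morse
decomposition, dominated splitting, gauge perturbations, reductive Lie groups,
flag manifolds.

\section{Introduction}

This paper determines when the Oseledets decomposition of a flow on a flag
bundle agrees with its finest Morse decomposition, and how far the Lyapunov
spectrum can jump when it does not.

Let $Q\to X$ be a continuous principal bundle with reductive group $G$ over a
compact metric space, and let $\phi$ be an automorphism of $Q$. Fix an ergodic
measure $\nu$ of full support for the map induced on $X$. The Multiplicative
Ergodic Theorem \cite{met} gives a vector $H_{\Ly}$ in the closed Weyl chamber
$\cla$, the Lyapunov spectrum, and a measurable decomposition of the flag
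bundles of $Q$. The type of this decomposition is the set $\Theta_{\Ly}$ of
simple roots that vanish on $H_{\Ly}$. The flag bundles also have a finest
Morse decomposition \cite{bbsm,psm}, whose type is a set of simple roots
$\Theta_{\Mo}\supset\Theta_{\Ly}$. The decompositions agree when
$\Theta_{\Ly}=\Theta_{\Mo}$.

The main theorem of Alves and San Martin \cite{asm} characterizes this equality
by three conditions: boundedness of the Oseledets section, a condition on the
spectra of the other ergodic measures, and a condition on attractor and
repeller measures. They prove as well that equality implies continuity of
$\sigma\mapsto H_{\Ly}(\sigma\phi)$ at the identity of the gauge group $\G$ of
$Q$. Our first result, Theorem \ref{thmcond}, removes the boundedness condition
and the repeller half of the third condition.

Our main result, Theorem \ref{thmmain}, concerns the polytope
\[
\Delta(\phi)=\conv\left(\W_{\Theta_{\Mo}}H_{\Ly}\right)\cap\cla ,
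\]
where $\W_{\Theta_{\Mo}}$ is the group generated by the reflections in
$\Theta_{\Mo}$. Suppose that $\nu$ is nonatomic. We prove that $\Delta(\phi)$
is the set of limit points of $H_{\Ly}(\sigma\phi)$ as $\sigma\to\id$.
Moreover, every $H\in\cla$ at distance less than $\eps$ from $\Delta(\phi)$ is
\emph{equal} to $H_{\Ly}(\sigma\phi)$ for some $\sigma\in\G$ of size less than
$\eps$. For small $\eps$ one can require in addition that
$\Theta_{\Mo}(\sigma\phi)=\Theta_{\Mo}(\phi)$.

The polytope is a point exactly when $\Theta_{\Ly}=\Theta_{\Mo}$. Hence, for
every reductive group, equality of the decompositions is equivalent to
continuity of the spectrum, and it holds on a dense $G_{\delta}$ subset of
$\G$. For nonatomic $\nu$ it follows also that the spectrum is an open map
$\G\to\cla$, that flows with regular spectrum are dense, and that equality
survives all small perturbations only when $\Theta_{\Mo}=\emptyset$.

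The closest earlier results are about matrix groups. Following ideas of
Ma\~n\'e, Bochi \cite{bochi} and Bochi--Viana \cite{bv} proved that at a
continuity point of the spectrum the Oseledets splitting is dominated or
trivial. The theorem of \cite{bv} covers groups that act transitively on
projective space, such as $\mathrm{Sl}(d,\R)$ and the symplectic groups. This
hypothesis fails, for instance, for
$\mathrm{SO}(p,q)\subset\mathrm{Gl}(p+q,\R)$. For $\mathrm{Gl}(d,\R)$ and
$\mathrm{Sl}(d,\R)$, Yemini \cite{yem} showed that a nondominated gap of the
spectrum can be made arbitrarily small. For sequences of periodic orbits of
diffeomorphisms the analogue of our polytope was found by Bochi--Bonatti
\cite{bb}. As to lower bounds for exponents, Arnold--Cong \cite{ac} proved
density of simple spectrum among bounded measurable cocycles. Avila
\cite{avila} and Xu \cite{xu} proved density of a positive top exponent for
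$\mathrm{Sl}(2,\R)$ and for symplectic groups, in the continuous class and in
smoother ones. Avila--Damanik \cite{ad} constructed nonuniform continuous
$\mathrm{Sl}(2,\R)$-cocycles over every nonatomic ergodic system, answering a
question of Walters. To our knowledge the equivalence with continuity was not
known for general reductive groups, and Theorem \ref{thmmain} is new already
for $\mathrm{Sl}(d,\R)$.

The paper is organized as follows. Sections \ref{secflag} and \ref{secspec} fix
the notation and state the results that we quote. In Section \ref{seccond} we
read $\Theta_{\Mo}$, one root at a time, from the support of an attractor
measure. This is an application of a theorem of Bochi--Gourmelon \cite{bg}, and
it gives the reduction of the three conditions.

Section \ref{secpairs} introduces measurable cocycles with an invariant flag.
Their spectrum is the integral of a bounded function, which is why it can be
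controlled exactly. Section \ref{sectech} contains the main technical lemma. It
says that the permutations of Oseledets flags that small perturbations can
produce form a parabolic subgroup of the Weyl group, and that the remaining
simple roots are dominated. The group-theoretic part is modeled on the theory
of the flag type of a semigroup, due to San Martin--Tonelli \cite{smt}.

In Section \ref{sectower} we perturb along towers, as in \cite{ac,bochi,bv}.
Passing from measurable to continuous perturbations by Lusin's theorem, as in
\cite{bochi}, preserves only upper bounds for the exponents. We therefore
repair the invariant flag after each use of Lusin's theorem. Iterating this
proves the main theorem in Section \ref{secmain}. Section \ref{seccont} has the
consequences about continuity, including a version for nonergodic measures.
Section \ref{secunique} treats uniquely ergodic base spaces, where a statement
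of \cite{asm} needs a correction.

For a linear flow on a vector bundle, with exponents
$\lambda_1\geq\cdots\geq\lambda_d$, the polytope consists of the lists
$\lambda_1'\geq\cdots\geq\lambda_d'$ such that
\[
\lambda_1'+\cdots+\lambda_j'\leq\lambda_1+\cdots+\lambda_j
\qquad (1\leq j\leq d),
\]
with equality when $j=d$ and when there is a dominated splitting of index $j$.
So for nonatomic $\nu$ these lists, and no others, are spectra of arbitrarily
small continuous perturbations.

\section{Flag manifolds}\label{secflag}

Throughout, $G$ is a real reductive group in the Harish-Chandra class whose
semi-simple part is noncompact. This includes $\mathrm{Gl}(d,\R)$ and the
noncompact connected semi-simple groups with finite center. The structure
theory and representation theory used here are standard, see \cite{knapp,bq}.

Fix an Iwasawa decomposition $G=KAN$, and let $\fa$ be the Lie algebra of $A$.
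Let $M$ be the centralizer of $\fa$ in $K$, let $P=MAN$, and let $N^{-}$ be
opposite to $N$. We write $\Sigma$ for the set of simple roots, $\fg_\beta$ for
the root spaces, $\fa^{+}$ for the open Weyl chamber and $\W$ for the Weyl
group. The reflections $s_\alpha$ with $\alpha\in\Theta\subset\Sigma$ generate
the subgroup $\W_\Theta$. For $\alpha\in\Sigma$ we let $\Pi_\alpha$ be the set
of positive roots in whose expansion $\alpha$ occurs. It is preserved by
$s_\gamma$ for every simple root $\gamma\neq\alpha$. (In $\mathrm{Gl}(d,\R)$,
$K$ is the orthogonal group, $\fa$ consists of the diagonal matrices, $P$ is
the upper triangular group and $\W$ is the permutation group. If
$\alpha=a_p-a_{p+1}$ then $\Pi_\alpha=\{a_i-a_j:i\leq p<j\}$.)

The maximal flag manifold is $\F=G/P=K/M$, with origin $b_0$. The partial ones
are $\F_\Theta=G/P_\Theta$, where $P_\Theta=P\W_\Theta P$. The group $G$ is the
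disjoint union of the Bruhat cells $N^{-}wP$, $w\in\W$, and $N^{-}b_0$ is open
and dense in $\F$. Also,
\begin{equation}\label{eqsl2}
\lim_{t\to\infty}\exp(tY)b_0=s_\alpha b_0
\qquad\text{if }\alpha\in\Sigma,\ 0\neq Y\in\fg_{-\alpha}.
\end{equation}
The Iwasawa cocycle $\sa:G\times\F\to\fa$ is defined by
$gk\in K\exp(\sa(g,kb_0))N$ for $k\in K$. It satisfies
$\sa(g'g,b)=\sa(g',gb)+\sa(g,b)$.

A Cartan inner product on the Lie algebra $\fg$ gives a norm on $\fa$ and a
left invariant Riemannian metric on $G$. We denote by $|u|$ the distance from
$u$ to $1$, which is infinite outside the identity component. Then
\[
|uu'|\leq|u|+|u'|,\qquad |u^{-1}|=|kuk^{-1}|=|u|\quad(k\in K),
\qquad |\exp Z|\leq|Z|.
\]

Given $\alpha\in\Sigma$, take a unit vector $v_\alpha$ in the top exterior
power of $\sum_{\beta\in\Pi_\alpha}\fg_\beta$, and let
$V_\alpha\subset\bigwedge\fg$ be the span of $Gv_\alpha$. This representation
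has the following properties.

\begin{enumerate}
\item[(R1)] It is irreducible under the identity component of $G$. Hence, by
analyticity, $Uv_\alpha$ spans $V_\alpha$ for every nonempty open $U\subset G$.

\item[(R2)] $K$ acts by isometries. The weight spaces of $\fa$ are orthogonal
and $M$-invariant. Transposition preserves the image of $G$ and exchanges the
images of $N$ and $N^{-}$.

\item[(R3)] The highest weight $\omega_\alpha$ is a positive multiple of the
fundamental weight of $\alpha$. Its weight space is the line $\R v_\alpha$, and
$N$ fixes $v_\alpha$. This line is preserved by $P$ and by $s_\gamma$ for
$\gamma\neq\alpha$, but not by $s_\alpha$.

\item[(R4)] If $\beta\in\Pi_\alpha$ then $\omega_\alpha-\beta$ is a weight. If
$\chi\neq\omega_\alpha$ is a weight then $\omega_\alpha-\chi$ is a sum of roots
in $\Pi_\alpha$.
\end{enumerate}

Put $\mathcal{C}_\alpha=\R^{*}Gv_\alpha=\R^{*}Kv_\alpha$. The next lemma turns
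robust transversality into an estimate.

\begin{lemma}\label{lemtransv}
For every $\eps>0$ there is $C>0$ with the following property. Let
$\alpha\in\Sigma$, $p\in P$ and $z\in\mathcal{C}_\alpha$. If
$\langle u'puv_\alpha,z\rangle\neq0$ whenever $|u|,|u'|<\eps$, then
$\beta(\sa(p,b_0))\geq-C$ for all $\beta\in\Pi_\alpha$.
\end{lemma}

\begin{proof}
Write $v=v_\alpha$. There is $\kappa>0$ such that, for
$x,x'\in\mathcal{C}_\alpha$,
\begin{equation}\label{eqkappa}
\langle ux,x'\rangle\neq0\text{ for all }|u|<\eps
\quad\Longrightarrow\quad
|\langle x,x'\rangle|\geq\kappa\|x\|\,\|x'\|.
\end{equation}
Otherwise there would be $k_j\to k$ and $k_j'\to k'$ in $K$ such that
$(k_jv,k_j'v)$ satisfies the hypothesis of \eqref{eqkappa} and
$\langle kv,k'v\rangle=0$. Then $u_j=k_j'k'^{-1}kk_j^{-1}\to1$ and
$\langle u_jk_jv,k_j'v\rangle=0$, a contradiction.

We may assume $\|z\|=1$. For $|u|<\eps$, apply \eqref{eqkappa} to $(puv,z)$ and
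to $(v,p^{\top}z)$. This gives
\[
\kappa\|puv\|\leq|\langle uv,p^{\top}z\rangle|\leq\|uv\|\,\|p^{\top}z\|,
\qquad
\kappa\|p^{\top}z\|\leq|\langle pv,z\rangle|\leq\|pv\|.
\]
So $\|puv\|\leq\kappa^{-2}\|uv\|\,\|pv\|$. By (R1) finitely many of the vectors
$uv$ form a basis, hence $\|p\|\leq e^{C}\|pv\|$ with $C$ depending only on $G$
and $\eps$. Let $Y=\sa(p,b_0)$. Then $\|pv\|=e^{\omega_\alpha(Y)}$, and the
diagonal block of $p$ on the weight space of $\omega_\alpha-\beta$ is
$e^{(\omega_\alpha-\beta)(Y)}$ times an isometry. Therefore $\beta(Y)\geq-C$.
\end{proof}

\section{Lyapunov spectrum and Morse decomposition}\label{secspec}

Let $T:X\to X$ be the homeomorphism covered by $\phi$. Unless otherwise stated,
$\nu$ is an ergodic probability measure with $\supp\nu=X$. Fix a $K$-reduction
$R\subset Q$. We use the flag bundles $\pi:\E=Q\times_G\F\to X$ and
$\E_\Theta=Q\times_G\F_\Theta$, and the vector bundles
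$\mathcal{V}_\alpha=Q\times_GV_\alpha$, to which $R$ gives norms. The flows
induced on all of them are denoted by $\phi$.

If $\sigma\in\G$ and $r\in R$ then $\sigma(r)=ru$ for some $u\in G$, and $|u|$
depends only on the fiber of $r$. The \emph{size} $|\sigma|$ is the maximum of
$|u|$ over $X$. The distance $|\sigma'\sigma^{-1}|$, which may be infinite, is
complete and defines the uniform topology of $\G$.

If $\xi=r\cdot b\in\E$ and $\phi^n(r)=r'g$ with $r,r'\in R$, put
$\sa(n,\xi)=\sa(g,b)$. This is a continuous additive cocycle over $\E$. For an
invariant probability measure $\mu$ on $\E$ we write
$\lambda(\mu)=\int\sa(1,\xi)\,d\mu$. The map $gb_0\mapsto g\R v_\alpha$ induces
an equivariant map $\iota_\alpha:\E\to\mathbb{P}\mathcal{V}_\alpha$, and
$\phi^n$ expands the line $\iota_\alpha(\xi)$ by the factor
$e^{\omega_\alpha(\sa(n,\xi))}$.

We quote the following results. References to \cite{asm} use the numbering of
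its arXiv version.

\begin{enumerate}
\item[(F1)] (Multiplicative Ergodic Theorem \cite{met}.) For each ergodic
$\rho$ on $X$ there is $H_{\Ly}(\phi,\rho)\in\cla$ such that, for $\rho$-almost
all $x$ and all $\xi\in\pi^{-1}(x)$, the limit of $\sa(n,\xi)/n$ exists and
lies in $\W H_{\Ly}(\phi,\rho)$. Moreover,
\begin{equation}\label{eqking}
\omega_\alpha(H_{\Ly}(\phi,\rho))
=\inf_{n\geq1}\frac1n\int\log\|\phi^n_x\|_{\mathcal{V}_\alpha}\,d\rho(x).
\end{equation}
So $\omega_\alpha(H_{\Ly}(\sigma\phi,\rho))$ is upper semi-continuous in
$\sigma$. The component of $H_{\Ly}(\sigma\phi,\rho)$ in the center of $\fg$ is
continuous in $\sigma$, since the central component of $\sa(1,\xi)$ depends
only on $\pi(\xi)$.

\item[(F2)] An ergodic measure $\mu$ on $\E$ is an \emph{attractor measure} if
$\lambda(\mu)\in\cla$. In this case $\lambda(\mu)=H_{\Ly}(\phi,\pi_*\mu)$.
There is an attractor measure above every ergodic $\rho$
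(\cite{asm}, Propositions 5.1 and 5.3).

\item[(F3)] The flow on $\E$ has a finest Morse decomposition with a unique
attractor component $\mathcal{M}^{+}$. This component is chain transitive. It
is the preimage of a continuous section of $\E_{\Theta_{\Mo}}$ for a subset
$\Theta_{\Mo}=\Theta_{\Mo}(\phi)$ of $\Sigma$ \cite{bbsm,psm}.

\item[(F4)] If $\mu$ is ergodic and supported in $\mathcal{M}^{+}$, then
$\beta(\lambda(\mu))>0$ for all $\alpha\notin\Theta_{\Mo}$ and
$\beta\in\Pi_\alpha$ (\cite{sms}, Corollary 7.4). Every attractor measure is
supported in $\mathcal{M}^{+}$ (\cite{asm}, Proposition 6.2).

\item[(F5)] A linear flow on a vector bundle over $X$ has a dominated splitting
of index one if and only if the ratio of the second to the first singular value
of its $n$-th iterate tends to $0$ exponentially, uniformly on $X$
(\cite{bg}, Theorem A). Such a splitting persists and varies continuously under
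small perturbations (\cite{bdv}, Appendix B).
\end{enumerate}

We put
$\Theta_{\Ly}(\phi,\rho)=\{\alpha\in\Sigma:\alpha(H_{\Ly}(\phi,\rho))=0\}$.
The measure is omitted from the notation when $\rho=\nu$, and the flow is
omitted when it is $\phi$. By (F2) and (F4),
$\Theta_{\Ly}(\rho)\subset\Theta_{\Mo}$ for every ergodic $\rho$. As in
\cite{asm}, equality of the decompositions amounts to
$\Theta_{\Ly}=\Theta_{\Mo}$.

\section{Reduction of the three conditions}\label{seccond}

Fix an attractor measure $\mu$ above $\nu$. Its support determines
$\Theta_{\Mo}$ in the following way.

\begin{proposition}\label{proproot}
For $\alpha\in\Sigma$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] $\alpha\notin\Theta_{\Mo}$.
\item[(b)] $\beta(\lambda(\mu'))>0$ for all $\beta\in\Pi_\alpha$ and all
ergodic $\mu'$ supported in $\supp\mu$.
\item[(c)] There are $\kappa,C>0$ such that $\beta(\sa(n,\xi))\geq\kappa n-C$
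for all $\beta\in\Pi_\alpha$, $\xi\in\supp\mu$ and $n\geq0$.
\item[(d)] The flow on $\mathcal{V}_\alpha$ has a dominated splitting of index
one.
\end{enumerate}
\end{proposition}

\begin{proof}
By (F4), (a) implies (b).

Assume (b) and take $\beta\in\Pi_\alpha$. Suppose that for each $n\geq1$ some
$\xi_n\in\supp\mu$ has $\beta(\sa(n,\xi_n))\leq0$. A limit point $\mu'$ of the
measures $\frac1n\sum_{j<n}\delta_{\phi^j\xi_n}$ is invariant and has
$\beta(\lambda(\mu'))\leq0$. The same then holds for some ergodic component of
$\mu'$, contradicting (b). So for some $n$ the function $\beta(\sa(n,\cdot))$
is positive on the compact invariant set $\supp\mu$. The cocycle property gives
(c).

Assume (c) and take $\xi\in\supp\mu$. Choose frames in $R$ along the orbit of
$\xi$ in which every $\phi^j\xi$ is represented by $b_0$. Then the flow along
this orbit is given by elements $p_j$ of a fixed compact subset of $P$. On
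$V_\alpha/\R v_\alpha$ the maps $p_j/\|p_jv_\alpha\|$ are block triangular.
Their diagonal blocks are isometries multiplied by
$e^{(\chi-\omega_\alpha)(\sa(1,\phi^j\xi))}$, where $\chi\neq\omega_\alpha$
runs through the weights. By (c) and (R4), a product of $n$ consecutive
diagonal blocks has norm $O(e^{-\kappa n})$. Each block of the full product is
a sum of polynomially many terms, each having a bounded number of off-diagonal
factors. Hence the norm of $p=p_{n-1}\cdots p_0$ on $V_\alpha/\R v_\alpha$ is
$O(e^{-\kappa n/2})\|pv_\alpha\|$, uniformly in $\xi$. This norm bounds the
second singular value of $p$, while the first is at least $\|pv_\alpha\|$.
Since $\pi(\supp\mu)=X$, (F5) gives (d).

Assume (d), and let $\mathcal{U}\oplus\mathcal{U}'$ be the splitting, with
$\dim\mathcal{U}=1$. Then $\mathbb{P}\mathcal{U}$ is an attractor whose basin
is the complement of $\mathbb{P}\mathcal{U}'$. The basin of $\mathcal{M}^{+}$
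is open, so by (R1) it contains some $\xi$ with
$\iota_\alpha(\xi)\notin\mathbb{P}\mathcal{U}'$. Taking the $\omega$-limit of
$\xi$ we see that $\iota_\alpha(\mathcal{M}^{+})$ meets
$\mathbb{P}\mathcal{U}$. Being chain transitive, it is contained in
$\mathbb{P}\mathcal{U}$. Thus $\iota_\alpha$ is constant on each fiber of
$\mathcal{M}^{+}$. In a suitable frame such a fiber contains $b_0$ and
$s_\gamma b_0$ for all $\gamma\in\Theta_{\Mo}$. Now (R3) gives (a).
\end{proof}

The projection of $\mu$ to $\E_{\Theta_{\Ly}}$ does not depend on the choice of
$\mu$ (\cite{asm}, Proposition 5.7). Denote its support by $\mathrm{att}$. The
conditions in Theorem 10.1 of \cite{asm} are:

\begin{enumerate}
\item[(I)] The Oseledets section of $\nu$ is bounded.
\item[(II)] $\Theta_{\Ly}(\rho)\subset\Theta_{\Ly}(\nu)$ for every ergodic
$\rho$ on $X$.
\item[(III$^{+}$)] Every ergodic measure supported in $\mathrm{att}$ is the
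projection of an attractor measure.
\item[(III$^{-}$)] The analogous statement holds for repeller measures on the
dual flag bundle.
\end{enumerate}

\begin{theorem}\label{thmcond}
$\Theta_{\Ly}=\Theta_{\Mo}$ if and only if {\rm(II)} and {\rm(III$^{+}$)} hold.
\end{theorem}

\begin{proof}
Suppose $\Theta_{\Ly}=\Theta_{\Mo}$. Then (II) holds because
$\Theta_{\Ly}(\rho)\subset\Theta_{\Mo}$. By (F3) and (F4), all attractor
measures project into the image of one continuous section of
$\E_{\Theta_{\Ly}}$. This image contains $\mathrm{att}$ and carries only one
measure above each $\rho$. By (F2), (III$^{+}$) holds.

Conversely, take $\alpha\notin\Theta_{\Ly}$ and an ergodic $\mu'$ supported in
$\supp\mu$. Put $\rho=\pi_*\mu'$ and $H=H_{\Ly}(\rho)$. By (III$^{+}$), $\mu'$
has the same projection to $\E_{\Theta_{\Ly}}$ as an attractor measure above
$\rho$. The line $\iota_\alpha(\xi)$, and hence $\omega_\alpha(\sa(1,\xi))$,
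depends only on the projection of $\xi$ to $\E_{\Theta_{\Ly}}$. Therefore
$\omega_\alpha(\lambda(\mu'))=\omega_\alpha(H)$.

By (II), $\alpha(H)>0$. So by (R3) and (R4), $\omega_\alpha(H)$ is the largest
eigenvalue of $H$ on $V_\alpha$, and it is simple. By (F1),
$\lambda(\mu')\in\W H$, so $\lambda(\mu')$ has the same eigenvalues and
multiplicities as $H$. Hence
$(\omega_\alpha-\beta)(\lambda(\mu'))<\omega_\alpha(\lambda(\mu'))$ for all
$\beta\in\Pi_\alpha$. This is (b) of Proposition \ref{proproot}, and so
$\alpha\notin\Theta_{\Mo}$.
\end{proof}

\noindent\textbf{Example:} Over a Bernoulli shift take the cocycle
$\mathrm{diag}(e^{f},e^{-f})$, where $f\geq0$ is continuous, not identically
zero, and vanishes at a fixed point. All the conditions hold except (II), which
therefore cannot be removed. In Section \ref{secunique} we see that
(III$^{+}$) cannot be removed either.

\section{Cocycles with an invariant flag}\label{secpairs}

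Let $(Y,\mu,T)$ be an invertible ergodic system on a standard probability
space. A \emph{cocycle} is a measurable map $g:Y\to G$ with relatively compact
image. We write
\[
g^{(n)}(y)=g(T^{n-1}y)\cdots g(y),\qquad
d(g',g)=\sup_y|g'(y)g(y)^{-1}|.
\]
Our constructions are made almost everywhere, and on the remaining null set
cocycles are left unchanged. Projections of Borel sets are measurable for the
completed measure, and measurable choices are made by von Neumann's selection
theorem.

Fix a Borel section of $R\to X$. It identifies $\E$ with $X\times\F$, and each
$\sigma\phi$, $\sigma\in\G$, with a cocycle over $X$. We call these cocycles
\emph{continuous}. The distance between the cocycles of $\sigma'\phi$ and
$\sigma\phi$ is $|\sigma'\sigma^{-1}|$.

\begin{lemma}\label{lemlusin}
Let $f$ be a continuous cocycle and let $g$ be a cocycle over $X$ with
$d(g,f)\leq\eps<\infty$. Then there are continuous cocycles $f'$ with
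$d(f',f)\leq\eps$ and $\nu\{f'\neq g\}$ arbitrarily small. Here $\nu$ may be
any invariant probability measure.
\end{lemma}

\begin{proof}
The Riemannian exponential $\mathrm{Exp}:\fg\to G$ commutes with conjugation by
$K$ and maps the closed $\eps$-ball onto the closed $\eps$-ball. So
$g(x)f(x)^{-1}=\mathrm{Exp}\,Z(Tx)$, where $Z$ is a measurable section of
$R\times_K\fg$ with $|Z|\leq\eps$. The theorems of Lusin and Tietze, followed
by radial retraction, give a continuous section $Z'$ with $|Z'|\leq\eps$ that
equals $Z$ outside a set of small measure. Compose $f$ with the gauge
transformation $\mathrm{Exp}\,Z'$.
\end{proof}

\begin{definition}
A \emph{pair} $(g,\zeta)$ consists of a cocycle $g$ and a measurable map
$\zeta:Y\to\F$ with $g(y)\zeta(y)=\zeta(Ty)$ almost everywhere. Its
\emph{sums} are
\[
q_n(y)=\sa(g^{(n)}(y),\zeta(y))=\sum_{j=0}^{n-1}q_1(T^jy),
\]
and its \emph{mean} is $\lambda=\int q_1\,d\mu$. The pair is \emph{dominant} if
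$\lambda\in\cla$ and \emph{regular} if $\lambda\in\fa^{+}$.
\end{definition}

If $(g,\zeta)$ is a dominant pair over $(X,\nu)$ and $g$ is continuous, then
the lift of $\nu$ to the graph of $\zeta$ is an attractor measure. By (F2) the
mean is then the Lyapunov spectrum of $g$.

Given a pair, choose a measurable $k:Y\to K$ with $\zeta=kb_0$. For a bounded
measurable $Z:Y\to\fa$ define the \emph{shift} of $g$ by $Z$ as
\[
g_Z(y)=k(Ty)\exp(Z(y))k(Ty)^{-1}g(y).
\]
Then $(g_Z,\zeta)$ is a pair, its first sum is $q_1+Z$, and
$d(g_Z,g)\leq\sup|Z|$. Replacing every cocycle $g(y)$ by $k(Ty)^{-1}g(y)k(y)$
changes neither sums nor distances. So we may assume $\zeta\equiv b_0$, and
hence $g(y)\in P$, when this is convenient.

\begin{lemma}\label{lemframe}
Let $(g,\zeta)$ be a regular pair with mean $\lambda$. There is a measurable
$c:Y\to G$ with $c(y)b_0=\zeta(y)$ and
\[
h(y):=c(Ty)^{-1}g(y)c(y)\in M\exp q_1(y).
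\]
For $w\in\W$ put $\zeta^w(y)=c(y)wb_0$. Then $(g,\zeta^w)$ is a pair with mean
$w^{-1}\lambda$.
\end{lemma}

\begin{proof}
Assume $\zeta\equiv b_0$ and write $g(y)=h(y)\sn(y)$ with
$h(y)\in M\exp q_1(y)$ and $\sn(y)\in N$. The norm of
$\mathrm{Ad}(h^{(j)}(y))^{-1}$ on $\fg_\beta$ is $e^{-\beta(q_j(y))}$. For
$\beta>0$ it decays exponentially, by Birkhoff's theorem. Since $\sn$ is
bounded, the product
\[
c(y)=\prod_{j\geq0}h^{(j)}(y)^{-1}\sn(T^jy)^{-1}h^{(j)}(y),
\]
ordered from left to right, converges in $N$. It satisfies
$c(y)=\sn(y)^{-1}h(y)^{-1}c(Ty)h(y)$, which is the required identity.

The map $\zeta^w$ is invariant because $MA$ fixes $wb_0$. Its sums are
\[
q_n^w(y)=w^{-1}q_n(y)+\sa(c(T^ny),wb_0)-\sa(c(y),wb_0).
\]
By Poincar\'e recurrence, $c(T^ny)$ stays in a compact set along a subsequence.
Dividing by $n$ along it gives the mean.
\end{proof}

We also need a finite-time record of the lack of domination. From here to the
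end of Section \ref{secmain} we write $\Theta=\Theta_{\Mo}(\phi)$.

\begin{definition}
A pair is \emph{$n$-weak} if for every $\alpha\in\Theta$ there are
$\beta\in\Pi_\alpha$ and $l\geq n$ such that $\beta(q_l)<l/n$ on a set of
positive measure.
\end{definition}

An $n$-weak pair is $n'$-weak for all $n'\leq n$. Convergence in measure of
pairs is described by the distance
\[
\varrho\big((g,\zeta),(g',\zeta')\big)
=\int\min\{1,\,|g'g^{-1}|+d_{\F}(\zeta,\zeta')\}\,d\mu ,
\]
where $d_{\F}$ is a metric on $\F$. If pairs converge in measure then so do
their sums $q_l$. Hence being $n$-weak is a $\varrho$-open condition.

\section{Main technical lemma}\label{sectech}

Given a cocycle $g$ and $\eps>0$, put
\[
S_\eps(y,m)=\{u_mg(T^{m-1}y)\cdots u_1g(y):|u_i|<\eps\},\qquad
\mathcal{A}_\eps(y,m)=\bigcap_{b\in\F}S_\eps(y,m)\,b .
\]
The first set is open in $G$. The second consists of the flags that can be
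reached from \emph{every} flag by perturbing $m$ steps of the orbit of $y$. By
compactness of $\F$, the relation $\eta\in\mathcal{A}_\eps(y,m)$ is an open
condition on $(g(y),\ldots,g(T^{m-1}y),\eta)$, and so it is measurable.

\begin{lemma}\label{lemtech}
For every $\eps>0$ there is an integer $n(\eps)$, depending only on $G$ and
$\eps$, with the following property. For each regular pair $(g,\zeta)$ there is
$\Theta_\eps\subset\Sigma$ such that:
\begin{enumerate}
\item For almost all $y$ and all large $m$, we have
$\zeta^w(T^my)\in\mathcal{A}_\eps(y,m)$ for every $w\in\W_{\Theta_\eps}$.
\item If $\alpha\notin\Theta_\eps$, $\beta\in\Pi_\alpha$ and $l\geq n(\eps)$,
then $\beta(q_l)\geq l/n(\eps)$ almost everywhere.
\end{enumerate}
In particular, $\Theta\subset\Theta_\eps$ if the pair is $n(\eps)$-weak.
\end{lemma}

\begin{proof}
Assume $\zeta\equiv b_0$, and take $c(y)\in N$ and $h(y)\in MA$ as in Lemma
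\ref{lemframe}. The open sets
\[
\widetilde S(y,n)=c(T^ny)^{-1}S_\eps(y,n)c(y)
\]
contain $h^{(n)}(y)$ and satisfy
$\widetilde S(T^ny,m)\widetilde S(y,n)=\widetilde S(y,n+m)$. We work on an
invariant set of full measure on which the Birkhoff averages of $q_1$ converge
to the mean in both time directions, and on which $c(T^jy)$ returns infinitely
often to a compact set in both time directions.

\smallskip
\noindent\emph{Step 1. If $\sn^{-}\in N^{-}$ and $\sn^{+}\in N$, then for all
large $l$}
\[
h^{(l)}(y)\sn^{-}\in\widetilde S(y,l),\qquad
\sn^{+}h^{(l)}(T^{-l}y)\in\widetilde S(T^{-l}y,l).
\]
By regularity, $z_j=h^{(j)}(y)\sn^{-}h^{(j)}(y)^{-1}$ tends to $1$. By
recurrence there is $j\geq1$ for which $u=c(T^jy)z_jc(T^jy)^{-1}$ has
$|u|<\eps$. Use $u$ on arrival at $T^jy$, and no other perturbation. For
$l\geq j$ the resulting element of $\widetilde S(y,l)$ is
$h^{(l-j)}(T^jy)z_jh^{(j)}(y)=h^{(l)}(y)\sn^{-}$. The second inclusion is
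obtained in the same way. One uses
$z_j=h^{(j)}(T^{-j}y)^{-1}\sn^{+}h^{(j)}(T^{-j}y)\to1$, perturbs on arrival at
$T^{-j}y$, and takes $l>j$.

\smallskip
Let $\W'$ be the set of $w\in\W$ such that, for some $n\geq1$, the set of $y$
with $\widetilde S(y,n)\cap N^{-}wP\neq\emptyset$ has positive measure. Clearly
$1\in\W'$.

\smallskip
\noindent\emph{Step 2. If $w\in\W'$, then $\widetilde S(y,n)$ meets $wMA$ for
almost all $y$ and all large $n$.}

Suppose $\sn^{-}p\,\sn^{+}\in\widetilde S(y,n)$ with $\sn^{-}\in N^{-}$,
$p\in wMA$ and $\sn^{+}\in N$. Apply Step 1 to $(\sn^{-})^{-1}$ at $T^ny$ and
to $(\sn^{+})^{-1}$ at $y$. For large $l$ we get
\[
h^{(l)}(T^ny)\,p\,h^{(l)}(T^{-l}y)\in\widetilde S(T^{-l}y,n+2l)\cap wMA .
\]
So for some $n_0$ the set $D$ of those $y$ for which $\widetilde S(y,n_0)$
meets $wMA$ has positive measure. Almost every forward orbit visits $D$. The
unperturbed steps before and after this visit multiply by elements of $MA$ on
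either side, and this preserves $wMA$.

\smallskip
\noindent\emph{Step 3. $\W'=\W_{\Theta_\eps}$, where
$\Theta_\eps=\{\alpha\in\Sigma:s_\alpha\in\W'\}$.}

By Step 2 and concatenation, $\W'$ is closed under products. So it is a
subgroup of the finite group $\W$. Take $1\neq w\in\W'$ and write
$w=w's_\alpha$ with $\alpha\in\Sigma$ and $w'$ shorter than $w$. Then
$w'\alpha$ is a positive root. Hence for $0\neq Z\in\fg_{-\alpha}$ the curve
$w'\exp(tZ)b_0$ lies in $N^{-}w'b_0$. By \eqref{eqsl2} it converges to $wb_0$.
It follows that $wP$ is contained in the closure of $N^{-}w'P$, so every open
set that meets $wMA$ meets $N^{-}w'P$. By Step 2, $w'\in\W'$, and then
$s_\alpha\in\W'$. Induction on the length of $w$ finishes this step.

\smallskip
\noindent\emph{Step 4. Proof of (1).}

For $b\in\F$ the open set $\widetilde S(y,1)b$ meets the dense set $N^{-}b_0$.
So the open sets $\widetilde S(y,1)^{-1}\sn b_0$, $\sn\in N^{-}$, cover $\F$.
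Let $\sn_1,\ldots,\sn_k$ give a finite subcover. By Step 1 there is $l$ such
that $\widetilde S(Ty,l)$ contains $h^{(l)}(Ty)\sn_i^{-1}$ for every $i$, and
this element sends $\sn_ib_0$ to $b_0$. Thus every flag is sent to $b_0$ by
some element of $\widetilde S(y,l+1)$. By Step 2, for all large $n$ and all
$w\in\W'$, some element of $\widetilde S(T^{l+1}y,n)$ sends $b_0$ to $wb_0$.
Undoing the conjugation by $c$ gives (1).

\smallskip
\noindent\emph{Step 5. Proof of (2).}

Let $\alpha\notin\Theta_\eps$ and $v=v_\alpha$. By the Bruhat decomposition and
the definition of $\W'$, we have
$\widetilde S(y,n)\subset N^{-}\W_{\Theta_\eps}P$ for almost all $y$ and all
$n$. By (R2) and (R3),
\begin{equation}\label{eqnonzero}
\langle sv,v\rangle\neq0\qquad\text{for all }s\in\widetilde S(y,n).
\end{equation}
Let $H_\alpha\in\fa$ be a unit vector on which $\alpha$ is positive and the
other simple roots vanish. Put $Z=-\eps H_\alpha/3$ and
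$p=g_Z^{(l)}(y)\in P$. If $|u|,|u'|<\eps/2$ then
\[
u'pu\,g(T^{-1}y)\in S_\eps(T^{-1}y,l+1).
\]
The element $g(T^{-1}y)c(T^{-1}y)$ preserves $\R v$. So \eqref{eqnonzero} gives
$\langle u'puv,z\rangle\neq0$, where
$z=(c(T^ly)^{-1})^{\top}v\in\mathcal{C}_\alpha$. Now
$\sa(p,b_0)=q_l(y)+lZ$, and Lemma \ref{lemtransv} with $\eps/2$ yields
\[
\beta(q_l(y))\geq\frac{\eps}{3}\,\beta(H_\alpha)\,l-C
\geq\frac{\eps}{3}\,\alpha(H_\alpha)\,l-C\qquad(\beta\in\Pi_\alpha).
\]
The constants depend only on $G$ and $\eps$, so (2) holds for a suitable
$n(\eps)$.
\end{proof}

\begin{corollary}\label{corattr}
Let $(g,\zeta)$ be a dominant pair and $\eps>0$. Then
$\zeta(T^my)\in\mathcal{A}_\eps(y,m)$ for almost all $y$ and all large $m$.
\end{corollary}

\begin{proof}
Shift by a constant $Z\in\fa^{+}$ with $|Z|<\eps/2$ to get a regular pair.
Apply (1) to it with $\eps/2$ and $w=1$.
\end{proof}

\section{Perturbations along towers}\label{sectower}

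In this section $\nu$ is nonatomic, and pairs are over $(X,\nu)$ unless
otherwise stated. Given $B\subset X$ of positive measure, let $r(x)$ be the
first return time of $x\in B$ to $B$. The columns $\{T^jx:0\leq j<r(x)\}$,
$x\in B$, partition $X$ up to a null set. Hence $\int_Br\,d\nu=1$, and the mean
of a pair equals $\int_Bq_{r(x)}(x)\,d\nu$. Since $\nu$ is aperiodic, every set
of positive measure contains sets $B$ of positive measure on which $r$ exceeds
any given number $L$. For these, $\nu(B)\leq1/L$.

\begin{lemma}\label{lemtower}
Let $g$ be a cocycle and suppose that $r>m$ on $B$. Let $\eta:B\to\F$ be
measurable with $\eta(x)\in\mathcal{A}_\eps(x,m)$. Then there is a pair
$(g',\zeta')$ with $d(g',g)\leq\eps$ such that, for $x\in B$ and
$m\leq j<r(x)$,
\[
g'(T^jx)=g(T^jx),\qquad\zeta'(T^jx)=g^{(j-m)}(T^mx)\eta(x).
\]
\end{lemma}

\begin{proof}
Use these formulas as definitions, and use the second one also for $j=r(x)$.
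The return map is a bijection of $B$ up to a null set, so this defines $\zeta'$
on $B$. Choose measurably $u_1(x),\ldots,u_m(x)$ with $|u_j(x)|<\eps$ such that
the corresponding element of $S_\eps(x,m)$ sends $\zeta'(x)$ to $\eta(x)$. Put
$g'(T^{j-1}x)=u_j(x)g(T^{j-1}x)$ for $1\leq j\leq m$, and
$\zeta'(T^jx)=g'^{(j)}(x)\zeta'(x)$ for $0<j<m$.
\end{proof}

We apply this lemma three times: to create an invariant flag, to move its mean,
and to repair it after an approximation by a continuous cocycle. In each proof
$\delta>0$ is a small parameter. The constants in $O(\delta)$ depend only on a
bound for $|\sa(\cdot,\cdot)|$ on a fixed compact subset of $G\times\F$. In
particular they do not depend on $m$ or $B$.

\begin{lemma}\label{lemstart}
Let $f$ be the cocycle of $\phi$. For all $\eps>0$ and $n\geq1$ there is an
$n$-weak pair $(g,\zeta)$ with mean $H_{\Ly}$ and $d(g,f)<\eps$.
\end{lemma}

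\begin{proof}
Let $\mu$ be an attractor measure above $\nu$. For $\alpha\in\Theta$, statement
(c) of Proposition \ref{proproot} fails. So there are
$\beta_\alpha\in\Pi_\alpha$ and $l_\alpha\geq n$ such that the open set
\[
O_\alpha=\{\xi\in\E:\beta_\alpha(\sa(l_\alpha,\xi))<l_\alpha/(2n)\}
\]
meets $\supp\mu$. Thus $\mu(O_\alpha)>0$.

The maps $(x,b)\mapsto f(x)$ and $(x,b)\mapsto b$ form a dominant pair over the
ergodic system $(\E,\mu,\phi)$. Apply Corollary \ref{corattr} and Birkhoff's
theorem to it. We get integers $m<L$ and a set $\Gamma\subset\E$ with
$\mu(\Gamma)>0$ such that, for $\xi=(x,b)\in\Gamma$:
\begin{enumerate}
\item[(i)] the $\F$-coordinate of $\phi^m\xi$ lies in
$\mathcal{A}_{\eps/2}(x,m)$;
\item[(ii)] $|\sa(l,\phi^m\xi)-lH_{\Ly}|<\delta l$ for all $l\geq L-m$;
\item[(iii)] for each $\alpha\in\Theta$ there is $j$ with
$m\leq j\leq L-l_\alpha$ and $\phi^j\xi\in O_\alpha$.
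\end{enumerate}
Choose $B\subset\pi(\Gamma)$ of positive measure with $r>\max\{L,m/\delta\}$.
For $x\in B$ choose measurably $\xi(x)\in\Gamma$ above $x$. Apply Lemma
\ref{lemtower} to $f$, taking for $\eta(x)$ the $\F$-coordinate of
$\phi^m\xi(x)$.

The resulting pair is within $\eps/2$ of $f$. By (ii) its sums satisfy
$|q_{r(x)}(x)-r(x)H_{\Ly}|=O(\delta)\,r(x)$ on $B$, so its mean is
$H_{\Ly}+O(\delta)$. By (iii), $\beta_\alpha(q_{l_\alpha})<l_\alpha/(2n)$ on a
set of positive measure. A constant shift of size $O(\delta)$ makes the mean
equal to $H_{\Ly}$. For small $\delta$ the shifted pair is $n$-weak and lies at
distance less than $\eps$ from $f$.
\end{proof}

\begin{lemma}\label{lemmix}
Let $(g,\zeta)$ be a dominant $n(\eps)$-weak pair with mean $\lambda$. Let
$\lambda'\in\conv(\W_\Theta\lambda)$ and $n'\geq1$. Then there is an $n'$-weak
pair $(g',\zeta')$ with mean $\lambda'$ and $d(g',g)<2\eps$. If
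$\lambda'=\lambda$, it can be taken arbitrarily $\varrho$-close to $(g,\zeta)$.
\end{lemma}

\begin{proof}
Write $\lambda'=\sum_{w\in\W_\Theta}t_w^0w^{-1}\lambda$ as a convex
combination, with $t_1^0=1$ if $\lambda'=\lambda$. Put
$t_w=(1-\delta)t_w^0+\delta/|\W_\Theta|>0$. Take a constant $Z\in\fa^{+}$ with
$|Z|<\delta$, so small that the regular pair $(g_Z,\zeta)$ is still
$n(\eps)$-weak. Let $\zeta^w$ be the flags that Lemma \ref{lemframe} associates
to this pair, and let $q^w_l$ be their sums.

For $\alpha\in\Theta$ the mean of $\zeta^{s_\alpha}$ is $s_\alpha(\lambda+Z)$,
on which $\alpha$ is negative. By Lemma \ref{lemtech} and Birkhoff's theorem
there are integers $m$ and $l\geq n'$ such that, on a set of positive measure,
\begin{equation}\label{eqmix}
\zeta^w(T^mx)\in\mathcal{A}_\eps(x,m)\quad(w\in\W_\Theta),\qquad
\alpha\big(q_l^{s_\alpha}(T^mx)\big)<0\quad(\alpha\in\Theta).
\end{equation}
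Here $\mathcal{A}_\eps$ refers to $g_Z$. Choose $B$ inside this set with
$r>m+l$ and $m\nu(B)<\delta$. By Lyapunov's convexity theorem for nonatomic
vector measures, $B$ has a partition into sets $B_w$, $w\in\W_\Theta$, with
\[
\int_{B_w}r\,d\nu=t_w,\qquad
\int_{B_w}q^w_{r}\,d\nu=t_w\int_Bq^w_{r}\,d\nu=t_ww^{-1}(\lambda+Z).
\]
Apply Lemma \ref{lemtower} to $g_Z$, with $\eta(x)=\zeta^w(T^mx)$ for
$x\in B_w$. The new pair equals $(g_Z,\zeta^w)$ on the columns over $B_w$,
except on their first $m$ levels. These levels have total measure less than
$\delta$. So the mean of the new pair is $\lambda'+O(\delta)$. By
\eqref{eqmix}, its sum $q_l$ satisfies $\alpha(q_l)<0$ on $T^mB_{s_\alpha}$,
which has positive measure.

A constant shift of size $O(\delta)$ now gives a pair $(g',\zeta')$ with mean
$\lambda'$. For small $\delta$ it is $n'$-weak and
$d(g',g)\leq\eps+O(\delta)<2\eps$. If $\lambda'=\lambda$ then
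$t_1\geq1-\delta$. In this case $\zeta'=\zeta$ and $|g'g^{-1}|=O(\delta)$
outside a set of measure at most $2\delta$.
\end{proof}

\begin{lemma}\label{lemrepair}
Let $(g,\zeta)$ be a dominant pair, let $f$ be a continuous cocycle with
$d(g,f)<\infty$, and let $\eps>0$. There are a continuous cocycle $f'$ and a
pair $(g',\zeta')$ with the same mean as $(g,\zeta)$ such that
\[
d(f',f)\leq d(g,f),\qquad d(g',f')<\eps .
\]
Moreover, $(g',\zeta')$ can be taken arbitrarily $\varrho$-close to
$(g,\zeta)$.
\end{lemma}

\begin{proof}
By Corollary \ref{corattr} there are $m$ and $B$ such that
$\zeta(T^mx)\in\mathcal{A}_{\eps/2}(x,m)$ on $B$, $r>m$ and $m\nu(B)<\delta$.
Only now choose $f'$ by Lemma \ref{lemlusin}. Let $B'$ be the set of $x\in B$
such that $f'=g$ on the whole column of $x$. Then
$\nu(B\setminus B')\leq\nu\{f'\neq g\}$. Since $r$ is integrable, we can take
$f'$ so that $\int_{B'}r\,d\nu>1-\delta$.

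For $x\in B'$ the set $\mathcal{A}_{\eps/2}(x,m)$ is the same for $f'$ and $g$,
and the return time to $B'$ is at least $r(x)$. Apply Lemma \ref{lemtower} to
$f'$, $B'$ and $\eta=\zeta\circ T^m$. The resulting pair is within $\eps/2$ of
$f'$. It coincides with $(g,\zeta)$ at the points $T^jx$ with $x\in B'$ and
$m\leq j<r(x)$. These points form a set of measure greater than $1-2\delta$. So
the mean has changed by $O(\delta)$, and a constant shift of size $O(\delta)$
restores it. Taking $\delta$ small gives all the assertions.
\end{proof}

\section{The spectra of nearby flows}\label{secmain}

We can now prove the main result. Recall that
$\Delta(\phi)=\conv(\W_{\Theta_{\Mo}}H_{\Ly})\cap\cla$.

\begin{theorem}\label{thmmain}
Let $\nu$ be ergodic with full support.
\begin{enumerate}
\item If $|\sigma|$ is small then
$\Theta_{\Mo}(\sigma\phi)\subset\Theta_{\Mo}(\phi)$. The distance from
$H_{\Ly}(\sigma\phi)$ to $\Delta(\phi)$ tends to $0$ as $|\sigma|\to0$.
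\item Suppose that $\nu$ is nonatomic. Let $H\in\cla$ and
$\eps>\mathrm{dist}(H,\Delta(\phi))$. Then there is $\sigma\in\G$ with
\[
|\sigma|<\eps,\qquad H_{\Ly}(\sigma\phi)=H,\qquad
\Theta_{\Mo}(\sigma\phi)\supset\Theta_{\Mo}(\phi).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Let $\alpha\notin\Theta$. By Proposition \ref{proproot} and (F5), for small
$\sigma$ the flow $\sigma\phi$ has a dominating line bundle in
$\mathcal{V}_\alpha$ that depends continuously on $\sigma$. Hence
$\alpha\notin\Theta_{\Mo}(\sigma\phi)$. Also,
$\omega_\alpha(H_{\Ly}(\sigma\phi))$ is the integral of the logarithmic
expansion along this line bundle, so it is continuous at $\id$. (It is even
differentiable, see \cite{fsm}.)

The vectors $H_{\Ly}(\sigma\phi)$ stay bounded as $\sigma\to\id$. Let
$H\in\cla$ be a limit point. By (F1), $H_{\Ly}-H$ has no central component and
$\omega_\alpha(H_{\Ly}-H)\geq0$ for all $\alpha$. We have just seen that
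equality holds for $\alpha\notin\Theta$. Identifying $\fa$ with its dual,
$H_{\Ly}-H$ is thus a nonnegative combination of the roots in $\Theta$.

Given $Z\in\fa$, take $w\in\W_\Theta$ with $\alpha(wZ)\geq0$ for all
$\alpha\in\Theta$. Then $wZ-Z$ is also a nonnegative combination of the roots
in $\Theta$. So
\[
\langle Z,H\rangle\leq\langle wZ,H\rangle\leq\langle wZ,H_{\Ly}\rangle
=\langle Z,w^{-1}H_{\Ly}\rangle .
\]
Hence no hyperplane strictly separates $H$ from $\W_\Theta H_{\Ly}$, that is,
$H\in\Delta(\phi)$.
\end{proof}

\begin{proof}[Proof of (2)]
Choose $H'\in\Delta(\phi)$ and $\eps_0>0$ with $|H-H'|+7\eps_0<\eps$. Put
$\eps_k=2^{-k}\eps_0$, and choose integers $n_k\geq n(\eps_k)$ with
$n_k\to\infty$. Let $f_0$ be the cocycle of $\phi$.

\smallskip
\noindent\emph{The first pair.}
Lemma \ref{lemstart} gives an $n_0$-weak pair with mean $H_{\Ly}$ at distance
less than $\eps_0$ from $f_0$. Lemma \ref{lemmix} turns it into an $n_1$-weak
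pair with mean $H'$ at distance less than $3\eps_0$ from $f_0$. For each
$\alpha\in\Theta$ take $\beta_\alpha\in\Pi_\alpha$, $l_\alpha\geq n_1$ and a
set $D_\alpha$ of positive measure on which
$\beta_\alpha(q_{l_\alpha})<l_\alpha/n_1$. Let
$D=\bigcup_\alpha\bigcup_{0\leq j<l_\alpha}T^jD_\alpha$. By shrinking the sets
$D_\alpha$ we can make $\nu(D)$ as small as we wish. Shift the pair by the
function that is $0$ on $D$ and $(H-H')/(1-\nu(D))$ elsewhere. We get an
$n_1$-weak pair $(g_1,\zeta_1)$ with mean $H$ and
\[
d(g_1,f_0)<|H-H'|+4\eps_0 .
\]

\smallskip
\noindent\emph{Induction.}
Let $k\geq1$. Suppose that we have a continuous cocycle $f_{k-1}$ and an
$n_k$-weak pair $(g_k,\zeta_k)$ with mean $H$, at finite distance from it.
Choose $0<\delta_k\leq\delta_{k-1}/2$, where $\delta_0=1$, such that every pair
at $\varrho$-distance at most $2\delta_k$ from $(g_k,\zeta_k)$ is $n_k$-weak.

Lemma \ref{lemrepair} gives a continuous cocycle $f_k$ with
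$d(f_k,f_{k-1})\leq d(g_k,f_{k-1})$, and a pair with mean $H$ at distance less
than $\eps_k$ from $f_k$. We take this pair at $\varrho$-distance less than
$\delta_k/2$ from $(g_k,\zeta_k)$. It is then $n_k$-weak, so Lemma \ref{lemmix}
applies to it with $\eps_k$ and $\lambda'=H$. We obtain an $n_{k+1}$-weak pair
$(g_{k+1},\zeta_{k+1})$ with mean $H$ such that
\[
d(g_{k+1},f_k)<3\eps_k,\qquad
\varrho\big((g_{k+1},\zeta_{k+1}),(g_k,\zeta_k)\big)<\delta_k .
\]

\smallskip
\noindent\emph{The limit.}
We have
\[
\sum_{k\geq1}d(f_k,f_{k-1})<|H-H'|+4\eps_0+3\sum_{k\geq1}\eps_k<\eps .
\]
So $f_k$ converges uniformly to the cocycle $f$ of some $\sigma\phi$ with
$\sigma\in\G$ and $|\sigma|<\eps$. The cocycles $g_k$ converge uniformly to $f$
as well. Since $\sum\delta_k<\infty$, the maps $\zeta_k$ converge almost
everywhere to a map $\zeta$. Then $(f,\zeta)$ is a pair, and its mean is $H$ by
bounded convergence. Hence $H_{\Ly}(\sigma\phi)=H$, and the graph of $\zeta$
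carries an attractor measure of $\sigma\phi$.

The pair $(f,\zeta)$ is at $\varrho$-distance at most $2\delta_k$ from
$(g_k,\zeta_k)$. So it is $n_k$-weak for every $k$. Therefore, for every
$\alpha\in\Theta$, statement (c) of Proposition \ref{proproot} fails for this
attractor measure. This means that $\Theta\subset\Theta_{\Mo}(\sigma\phi)$.
\end{proof}

\section{Continuity of the Lyapunov spectrum}\label{seccont}

We return to the equality of the decompositions. In the next statement the
implication from (1) to (3) is Theorem 13.1 of \cite{asm}.

\begin{theorem}\label{thmequiv}
Let $\nu$ be ergodic with full support. The following statements are
equivalent.
\begin{enumerate}
\item $\Theta_{\Ly}(\phi)=\Theta_{\Mo}(\phi)$.
\item Conditions {\rm(II)} and {\rm(III$^{+}$)} hold.
\item The map $\sigma\mapsto H_{\Ly}(\sigma\phi)$ is continuous at $\id$.
\item $\Theta_{\Ly}(\sigma\phi)\subset\Theta_{\Ly}(\phi)$ for all $\sigma$ near
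$\id$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is Theorem \ref{thmcond}. If (1) holds then
$\Delta(\phi)=\{H_{\Ly}\}$, and Theorem \ref{thmmain}(1) gives (3). Clearly (3)
implies (4).

Assume (4). If $\nu$ has an atom then $X$ is a periodic orbit, and (1) always
holds (\cite{asm}, Section 4). Otherwise let $\overline H$ be the barycenter of
the orbit $\W_{\Theta_{\Mo}}H_{\Ly}$. It is fixed by $\W_{\Theta_{\Mo}}$, so
$\alpha(\overline H)=0$ for $\alpha\in\Theta_{\Mo}$. If
$\alpha\notin\Theta_{\Mo}$ and $w\in\W_{\Theta_{\Mo}}$, then
$w^{-1}\alpha\in\Pi_\alpha$, so $\alpha(wH_{\Ly})>0$. Averaging gives
$\alpha(\overline H)>0$. Thus $\overline H\in\Delta(\phi)$. By Theorem
\ref{thmmain}(2) there are arbitrarily small $\sigma$ with
$H_{\Ly}(\sigma\phi)=\overline H$, and for them
$\Theta_{\Ly}(\sigma\phi)=\Theta_{\Mo}(\phi)$. Now (4) gives
$\Theta_{\Mo}(\phi)\subset\Theta_{\Ly}(\phi)$.
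\end{proof}

\begin{corollary}\label{corgeneric}
The set of $\sigma$ with $\Theta_{\Ly}(\sigma\phi)=\Theta_{\Mo}(\sigma\phi)$ is
a dense $G_\delta$ in $\G$. If $\nu$ is nonatomic then, in addition:
\begin{enumerate}
\item The map $\sigma\mapsto H_{\Ly}(\sigma\phi)$ from $\G$ to $\cla$ is open
and onto. In particular, $H_{\Ly}(\sigma\phi)\in\fa^{+}$ for a dense set of
$\sigma$.
\item For every $\Theta'\subset\Theta_{\Mo}(\phi)$ there are arbitrarily small
$\sigma$ with $\Theta_{\Ly}(\sigma\phi)=\Theta'$ and
$\Theta_{\Mo}(\sigma\phi)=\Theta_{\Mo}(\phi)$.
\item The decompositions of $\sigma\phi$ agree for all $\sigma$ near $\id$ if
and only if $\Theta_{\Mo}(\phi)=\emptyset$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (F1) the map $\sigma\mapsto H_{\Ly}(\sigma\phi)$ has semi-continuous
coordinates. As $\G$ is completely metrizable, its continuity points form a
dense $G_\delta$. Theorem \ref{thmequiv}, applied to each $\sigma\phi$,
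identifies them with the points of equality.

Statement (1) follows from Theorem \ref{thmmain}(2) applied to each
$\sigma\phi$, because $H_{\Ly}(\sigma\phi)\in\Delta(\sigma\phi)$. For (2), take
$Z\in\cla$ such that the simple roots vanishing on $Z$ are those of $\Theta'$.
Apply Theorem \ref{thmmain} to $H=\overline H+tZ$ with $t>0$ small. Statement
(3) follows from (2) with $\Theta'=\emptyset$ and from Theorem
\ref{thmmain}(1).
\end{proof}

The equivalence between equality and continuity needs neither ergodicity nor
full support. This extends the cocycle theorem of \cite{bv} to all reductive
groups.

\begin{theorem}
Let $\nu$ be any invariant probability measure on $X$, with ergodic components
$\rho_x$. The map $\sigma\mapsto\int H_{\Ly}(\sigma\phi,\rho_x)\,d\nu(x)$ is
continuous at $\id$ if and only if
\[
\Theta_{\Ly}(\phi,\rho_x)=\Theta_{\Mo}(\phi|_{\supp\rho_x})
\qquad\text{for $\nu$-almost all }x.
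\]
\end{theorem}

\begin{proof}
For ergodic $\rho$ put
\[
L_\sigma(\rho)=\sum_{\alpha\in\Sigma}\omega_\alpha(H_{\Ly}(\sigma\phi,\rho)),
\qquad
J(\rho)=L_{\id}(\rho)-\lim_{\eps\to0}\inf_{|\sigma|<\eps}L_\sigma(\rho)\geq0 .
\]
By (F1), $J(\rho)=0$ if and only if $H_{\Ly}(\sigma\phi,\rho)$ is continuous at
$\sigma=\id$. Small gauge transformations over $\supp\rho$ extend to $X$
without increase of size, by Tietze's theorem as in Lemma \ref{lemlusin}. So by
Theorem \ref{thmequiv}, $J(\rho)=0$ if and only if
$\Theta_{\Ly}(\phi,\rho)=\Theta_{\Mo}(\phi|_{\supp\rho})$. By upper
semi-continuity the infimum above may be taken over a countable dense subset of
the ball. Hence $J$ is measurable.

If $J(\rho_x)=0$ almost everywhere, continuity follows by bounded convergence.
Suppose instead that $I=\int J(\rho_x)\,d\nu>0$. Given $\eps>0$, take a
sequence $\sigma_0=\id,\sigma_1,\ldots$ that is dense in the ball
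$|\sigma|<\eps$. Let $i(x)$ be the first index $i$ with
$L_{\sigma_i}(\rho_x)\leq L_{\id}(\rho_x)-J(\rho_x)/2$. Let $g(x)$ be the value
at $x$ of the cocycle of $\sigma_{i(x)}\phi$. The function $i$ is invariant, so
by Kingman's theorem there is $n$ with
\[
\frac1n\int\sum_{\alpha}\log\|g^{(n)}(x)\|_{V_\alpha}\,d\nu
<\int L_{\id}(\rho_x)\,d\nu-\frac I3 .
\]
By Lemma \ref{lemlusin} the same inequality holds for the cocycle of some
$\sigma\phi$ with $\sigma\in\G$ and $|\sigma|\leq\eps$. By \eqref{eqking},
$\int L_\sigma(\rho_x)\,d\nu<\int L_{\id}(\rho_x)\,d\nu-I/3$. As $\eps$ is
arbitrary, the map is discontinuous at $\id$.
\end{proof}

\section{Uniquely ergodic base spaces}\label{secunique}

Suppose that $\nu$ has full support and is the only invariant probability
measure on $X$. Then (II) holds trivially. Only one measure on
$\E_{\Theta_{\Ly}}$ is the projection of an attractor measure. So Theorem
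\ref{thmcond} takes the following form.

\begin{corollary}
Over a uniquely ergodic base, $\Theta_{\Ly}=\Theta_{\Mo}$ if and only if the
flow on $\mathrm{att}$ is uniquely ergodic.
\end{corollary}

Theorem 11.2 of \cite{asm} asserts that in this case the boundedness condition
(I) alone gives equality. The argument there treats the third condition as
empty, but it is a genuine restriction for $\rho=\nu$.

\medskip
\noindent\textbf{Example:} Let $T$ be minimal and uniquely ergodic, with $T^2$
minimal but not uniquely ergodic. Walters \cite{walters} constructed over such
a map a continuous cocycle that has nonzero exponents and is not uniformly
hyperbolic. In the form given in Section 2.2 of \cite{mono}, it is
\[
f(x)=\begin{pmatrix}0&b(x)\\1/b(x)&0\end{pmatrix},
\]
and its Oseledets lines are almost everywhere the two coordinate axes, in an
order that depends on $x$. Changing the sign of one entry gives a cocycle in
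$\mathrm{Sl}(2,\R)$ with the same properties. The Oseledets section takes only
two values, so (I) and (II) hold. Yet $\Theta_{\Ly}=\emptyset$ and
$\Theta_{\Mo}=\Sigma$. Hence (III$^{+}$) can be neither removed nor replaced by
(I).
\medskip

Flows with distinct decompositions exist over every base with nonatomic $\nu$,
uniquely ergodic or not. Indeed, the identity cocycle on $X\times G$ has
$\Theta_{\Mo}=\Sigma$ by Proposition \ref{proproot}. So by Theorem
\ref{thmmain}(2), every $H\in\cla$ is the Lyapunov spectrum of a continuous
cocycle with $\Theta_{\Mo}=\Sigma$. For $\mathrm{Sl}(2,\R)$ this recovers the
existence of nonuniformly hyperbolic cocycles proved by Avila--Damanik
(\cite{ad}, Theorem 1.3), with an arbitrarily prescribed positive exponent.

\end{document}
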